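\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ver}{Vert}
\DeclareMathOperator{\codim}{codim}

\title[Lines on $p$--adic cubic hypersurfaces]{Lines on cubic hypersurfaces over $p$--adic fields: thirteen variables suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every cubic form in $13$ variables over a $p$--adic field vanishes on a projective line, and that over each such field there are cubic forms in $12$ variables which do not. The best bound previously known for all $p$ was $22$. More generally, for a complete discretely valued field we give an exact formula, in terms of the residue field, for the largest number of variables of a cubic form without lines.
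\end{abstract}
\maketitle

\section{Introduction}
\subsection{Points and lines on cubic hypersurfaces}
This paper is about the following question: how many variables must a cubic form over a $p$--adic field have, in order that its zero set is sure to contain a line defined over that field?

The question makes sense over any field. By a \emph{line} of a form we mean a two--dimensional vector subspace, defined over the ground field, on which the form vanishes identically. A form is \emph{anisotropic} if it has no nontrivial zero.

\begin{definition}
For a field $k$, let $u(k)$ be the supremum of the number of variables of an anisotropic cubic form over $k$, and let $\lambda(k)$ be the supremum of the number of variables of a cubic form over $k$ without lines.
\end{definition}

\begin{example}
If $k$ is algebraically closed or $k=\mathbb{R}$, every cubic surface contains a line, so $u(k)=1$ and $\lambda(k)=3$. Over any field $\lambda(k)\geq u(k)+2$, because $x_0x_1^2+A(y)$ has no lines when $A$ is anisotropic. For a finite field $u(\F_q)=3$ and $5\leq \lambda(\F_q)\leq 6$, see \cite{FR, DLR}.
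\end{example}

\begin{remark}
For points the answer is classical. Demyanov \cite{Demyanov} (for $p\neq3$) and Lewis \cite{Lewis} proved that $u(K)=9$ for a $p$--adic field $K$, and Springer \cite{Springer} proved that
\begin{equation}\label{eq:springer} u(K)=3u(k)\end{equation}
for a complete discretely valued field $K$ with residue field $k$. Linear spaces on cubic hypersurfaces over arithmetic fields have been studied by Lewis and Schulze-Pillot \cite{LS}, Wooley \cite{Wooley}, Dietmann \cite{Dietmann}, and Brandes and Dietmann \cite{BD}, among others.
\end{remark}

\subsection{The $p$--adic case}
Our first theorem answers the question above, with no restriction on the characteristic or on the size of the residue field.

\begin{theorem}\label{thm:local}
Let $K$ be a finite extension of $\Qp$ or of $\F_p((t))$. Then $\lambda(K)=12$. That is, every cubic form over $K$ in at least $13$ variables has a line, and some cubic form in $12$ variables has none.
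\end{theorem}

The form in $12$ variables is explicit. If $\pi$ is a uniformizer and $A$ is an integral ternary cubic form with anisotropic reduction, we can take
\begin{equation}\label{eq:example}
A(y_0)+\pi A(y_1)+\pi^2A(y_2)+x_1^2x_2+x_2^2x_3+\pi x_3^2x_1 ,
\end{equation}
where $y_0,y_1,y_2$ are disjoint sets of variables.

\begin{remark}
To our knowledge, the best previous result valid for all $p$ is that of Brandes and Dietmann \cite{BD}, by which $22$ variables suffice. The lines through a smooth point of a cubic in $N$ variables are the common zeroes of a quadratic and a cubic form in $N-2$ variables. Hence $16$ variables suffice whenever Artin's conjecture holds for such a pair. This is the case for large $p$ by Ax and Kochen \cite{AxKochen}, and for residue fields with more than $293$ elements by Zahid \cite{Zahid}. Theorem \ref{thm:local} shows that the true threshold is smaller than the one obtained from Artin's conjecture. In the other direction, we know of no earlier example with more than $u(K)+2=11$ variables.
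\end{remark}

\begin{corollary}\label{coro:global}
Over a number field, every cubic form in at least $13$ variables has a line over every completion. There are nonsingular cubic forms in $12$ variables for which this fails, and which therefore have no line over the number field.
\end{corollary}

\subsection{Arbitrary residue fields}
Theorem \ref{thm:local} is a special case of the following analogue of \eqref{eq:springer} for lines.

\begin{theorem}\label{thm:springer}
Let $K$ be a complete discretely valued field whose residue field $k$ has $u(k)<\infty$. Then
\[ \lambda(K)=2u(k)+\max\{\lambda(k),\,u(k)+3\}.\]
\end{theorem}

\begin{corollary}\label{coro:higher}
Let $K_0$ be finite, algebraically closed, or equal to $\mathbb{R}$. For $1\leq i\leq r$ let $K_i$ be a complete discretely valued field with residue field $K_{i-1}$. If $r\geq1$, then $\lambda(K_r)=3^ru(K_0)+3$.
\end{corollary}

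A line of the reduction of a form need not lift. It does lift if it is \emph{good}, by which we mean that it contains no singular point of the hypersurface, even over the algebraic closure. However, the reduction can be very singular. The main step is to show that good lines exist under a condition which does not mention the singular locus. For a cubic form $g$ over $k$, let $h(g)$ be the least codimension of a $k$--subspace on which $g$ vanishes identically. We call $g$ \emph{nondegenerate} if no linear change of coordinates over $k$ turns it into a form in fewer variables.

\begin{theorem}\label{thm:good}
Let $k$ be a field and let $g$ be a nondegenerate cubic form over $k$ in $n$ variables. If
\[ n>\max\{\lambda(k),\,u(k)+3\}\quad\text{and}\quad h(g)\geq u(k)+2,\]
then $g$ has a good line.
\end{theorem}

We apply this to the reduction of a minimal model, in the sense of Birch and Lewis \cite{BL}. The bound on $h$ follows at once from minimality. For the bound on $n$ we show that, if the reduction involves too few variables, then a good line appears in another model.

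\section{Preliminaries}
\subsection{Cubic forms and their zeroes}
Let $g$ be a cubic form on a vector space $V$ over a field $k$. Vectors and subspaces are defined over $k$ unless we say otherwise. We will use without comment that a quadratic form vanishing at all vectors of a subspace vanishes on it identically. Write
\[ g(sx+ty)=s^3g(x)+s^2t\,L_x(y)+st^2\,Q_x(y)+t^3g(y).\]
Thus $L_x$ is the differential of $g$ at $x$, and $Q_x(y)=L_y(x)$ is the derivative of $g$ in the direction $x$. The form $T(x,y,z)=Q_x(y+z)-Q_x(y)-Q_x(z)$ is symmetric and trilinear, and
\begin{equation}\label{eq:gradient}
L_{sx+ty}=s^2L_x+st\,T(x,y,\cdot)+t^2L_y,\qquad T(x,x,\cdot)=2L_x .
\end{equation}

A \emph{zero} is a vector $x\neq0$ with $g(x)=0$. It is \emph{smooth} if $L_x\neq 0$, and \emph{singular} otherwise. A vector $x$ is a \emph{vertex} if $g(x)$, $L_x$ and $Q_x$ all vanish, i.e. if $g(y+tx)=g(y)$ identically. The vertices form a subspace $\Ver(g)$, and $g$ induces a nondegenerate form on $V/\Ver(g)$ with the same invariant $h$. A good line of the induced form lifts to a good line of $g$. For a subspace $W$ we have $h(g|_W)\geq h(g)-\codim W$, and a good line of $g|_W$ is a good line of $g$.

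The next lemma is the basic observation of \cite{Lewis}.

\begin{lemma}\label{lemma:smooth}
If $x$ is a singular zero and $Q_x(y)\neq0$, then $y-\frac{g(y)}{Q_x(y)}x$ is a smooth zero. Consequently, if $g$ has no smooth zero, then every zero is a vertex and
\[h(g)\leq\codim\Ver(g)\leq u(k).\]
\end{lemma}
\begin{proof}
The first statement follows from $g(y+tx)=g(y)+tQ_x(y)$. If every zero is a vertex, the form induced on $V/\Ver(g)$ is anisotropic.
\end{proof}

\subsection{Three constructions of good lines}

\begin{lemma}\label{lemma:cone}
Let $v$ be a smooth zero of $g$ which is a vertex of $g|_W$ for some subspace $W$. If $g|_W$ has a smooth zero $w$, then $\langle v,w\rangle$ is a good line of $g$.
\end{lemma}
\begin{proof}
Over the algebraic closure, all the points $w+tv$ are smooth zeroes of $g|_W$. The remaining point $v$ is smooth by hypothesis.
\end{proof}

Recall that if two binary quadratic forms $q_0,q_1$ are coprime, then every binary cubic form equals $l_0q_0+l_1q_1$ for some linear forms $l_0,l_1$, since their Sylvester matrix is invertible.

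\begin{lemma}\label{lemma:coprime}
The form $g$ has a good line in each of the following cases.
\begin{enumerate}
\item[(i)] The restriction of $g$ to some subspace is $x_0q_0(w)+x_1q_1(w)+C(w)$, where $q_0,q_1$ are coprime quadratic forms.
\item[(ii)] It vanishes on a subspace $W$, and two of its directional derivatives restrict to coprime quadratic forms $q_0,q_1$ on $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that $q_0,q_1$ remain coprime on some two--dimensional subspace $U$. Choose $y$ with $q_0(y)\neq0$. Subtracting a multiple of $q_0$ from $q_1$, we can assume $q_1(y)=0$. Let $l$ be the differential of $q_1$ at $y$. If there is $v$ with $l(v)=0$ and $q_1(v)\neq0$, then $q_1(sy+tv)=q_1(v)t^2$, and we take $U=\langle y,v\rangle$.

Otherwise $l\neq 0$ and $q_1=ll'$, with $l(y)=0$ and $l'(y)=1$. Since $l'$ does not divide $q_0$, there is $y'$ with $l'(y')=0$ and $q_0(y')\neq0$. If $l(y')\neq 0$, then $q_1(sy+ty')=l(y')st$, and we take $U=\langle y,y'\rangle$. If $l(y')=0$, then $q_1$ and its differential vanish at $y'$, and the first construction applies with $y'$ in place of $y$.

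In case (ii), $U$ is a good line. In case (i) write $C=-l_0q_0-l_1q_1$ on $U$. Then $\{(l_0(w),l_1(w),w)\,|\,w\in U\}$ is a line, and the derivatives with respect to $x_0$ and $x_1$ have no common zero on it.
\end{proof}

Let now $P$ be a singular zero of $g$ and write $V=kP\oplus V'$. Then
\begin{equation}\label{eq:node}
g(x_0P+y)=x_0Q(y)+C(y),\qquad y\in V',
\end{equation}
where $Q=Q_P|_{V'}$ and $C=g|_{V'}$. We set
\[Y=\{y\in V'\setminus\{0\}\,|\,Q(y)=C(y)=0\},\]
so that the lines through $P$ are the spaces $\langle P,y\rangle$ with $y\in Y$. We call $y\in Y$ \emph{regular} if $dC_y$ is not a scalar multiple of $dQ_y$.

\begin{lemma}\label{lemma:secant}
In this setting, $g$ has a good line in each of the following cases.
\begin{enumerate}
\item[(i)] There are regular $y,y'\in Y$ with $dQ_y(y')\neq0$.
\item[(ii)] There is a regular $y\in Y$ such that $Q$ does not vanish on $\ker dQ_y\cap\ker dC_y$.
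\item[(iii)] The form $Q$ is a nonzero polynomial in linear forms which vanish on a subspace $W\subset V'$, and $C|_W$ has a smooth zero.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i) let $U=\langle y,y'\rangle$, so that $Q(sy+ty')=dQ_y(y')st$. In case (ii) let $U=\langle y,v\rangle$, where $v\in\ker dQ_y\cap\ker dC_y$ and $Q(v)\neq0$, so that $Q(sy+tv)=Q(v)t^2$. In both cases $C=-lQ$ on $U$ for a linear form $l$, and $\{l(z)P+z\,|\,z\in U\}$ is a line of $g$. On this line $\partial g/\partial x_0=Q(z)$ vanishes only at the regular points that we have chosen. There the differential of $g$ is $l(z)dQ_z+dC_z\neq0$. Hence the line is good.

In case (iii) let $y$ be a smooth zero of $C|_W$. Then $dQ_y=0$ and $y$ is regular. Take $v$ with $Q(v)\neq0$. Adding a vector of $W$ to $v$, we can arrange that $dC_y(v)=0$, and (ii) applies.
\end{proof}

\subsection{Lifting lines}
From now on $K$ is a complete discretely valued field, with valuation $\ord$, ring of integers $\OO$, uniformizer $\pi$ and residue field $k$. A form is \emph{integral} if its coefficients are in $\OO$, and a bar denotes reduction modulo $\pi$.

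\begin{lemma}\label{lemma:hensel}
Let $f$ be a cubic form on $K^N$, let $\varphi:K^m\to K^N$ be linear and let $c\in K^\times$. If $F=c\cdot f\circ\varphi$ is integral and $\bar F$ has a good line, then $f$ has a line.
\end{lemma}
\begin{proof}
We can assume that the good line is $\{x_3=\cdots=x_m=0\}$. Modulo $(x_3,\ldots,x_m)^2$ we have $\bar F=\sum_{i\geq3}x_iq_i(x_1,x_2)$, where the $q_i$ have no common zero over the algebraic closure. Let $\psi$ send a list $(l_3,\ldots,l_m)$ of linear forms in $x_1,x_2$ to the binary cubic $F(x_1,x_2,l_3,\ldots,l_m)$. Modulo $\pi$ we have $\psi(0)=0$, and the Jacobian of $\psi$ at $0$ is the Sylvester map $(l_i)\mapsto\sum l_iq_i$ (cf. \cite{AK} and \cite[Section 2.5]{AL}). This map is surjective, because over the algebraic closure two linear combinations of the $q_i$ are coprime. By Hensel's lemma $F$ has a line $\ell$ which reduces to the good line.

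A primitive vector in $\ker\varphi$ reduces to a nonzero vertex of $\bar F$, which cannot lie on a good line. Hence $\varphi$ is injective on $\ell$, and $\varphi(\ell)$ is a line of $f$.
\end{proof}

In the next lemma $L$ and $Q$ refer to $f$.

\begin{lemma}\label{lemma:levels}
Let $f$ be integral and let $e\in\OO^N$ be a zero of $f$ such that $\bar e$ is a smooth zero of $\bar f$. Let $m_1,m_2\in\OO^N\cap \ker L_e$ reduce to vectors of $\Ver(\bar f)$, and put $m(t)=t_1m_1+t_2m_2$. Suppose that for some $j\geq1$ the binary forms
\[ B(t)=\pi^{-j}Q_e(m(t))\quad\text{and}\quad D(t)=\pi^{-j}f(m(t))\]
are integral, and that $\bar D$ has a smooth zero. Then $f$ has a line.
\end{lemma}
\begin{proof}
Choose $e'\in\OO^N$ with $L_e(e')=1$, and consider
\[F(a,s,t_1,t_2)=\pi^{-j}f\big(se+m(t)+\pi^jae'\big).\]
We have $f(se+m(t))=\pi^j(sB(t)+D(t))$. Since $\bar m_1,\bar m_2$ are vertices, $L_{se+m(t)}(e')\equiv s^2 \pmod\pi$. Hence $F$ is integral and $\bar F=as^2+s\bar B(t)+\bar D(t)$. This form has a good line by Lemma \ref{lemma:secant}(iii), applied with $x_0=a$ and $W=\{s=0\}$. We conclude by Lemma \ref{lemma:hensel}.
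\end{proof}

\subsection{Minimal models}
We use Greenberg's theorem \cite{Greenberg}: a system of polynomial equations over $\OO$ which is soluble modulo every power of $\pi$ is soluble over $\OO$. (For finite $k$ this is just compactness.)

\begin{lemma}\label{lemma:minimal}
The cubic forms on $K^N$ without lines form an open set. If this set is not empty, it contains an integral form $f$ with the following property: for $M\in\mathrm{GL}_N(K)$ and $s\in\mathbb{Z}$,
\begin{equation}\label{eq:minimal}
\pi^{-s}f\circ M\ \text{ integral}\quad\Longrightarrow\quad 3\ord(\det M)\geq sN .
\end{equation}
For such a form $h(\bar f)\geq N/3$.
\end{lemma}
\begin{proof}
A line over $K$ is an integral point of one of the finitely many standard charts of the Grassmannian. If an integral form has no line, by Greenberg's theorem there is $r$ such that the equations for a line are insoluble modulo $\pi^r$ in every chart. Then no form congruent to it modulo $\pi^r$ has a line. This proves openness.

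Let $\Delta$ be the discriminant of cubic forms in $N$ variables, and let $\delta$ be its degree. It is a nonzero polynomial in every characteristic, and $\Delta(c\cdot f\circ M)=c^\delta(\det M)^{3\delta/N}\Delta(f)$, see \cite{Demazure}. By openness there are integral forms without lines and with $\Delta\neq0$. Any one of them which minimizes $\ord\Delta$ satisfies \eqref{eq:minimal}. If $\bar f$ vanishes on a subspace of codimension $h$, take $s=1$ and let $M$ map $\OO^N$ onto the preimage of this subspace. Then \eqref{eq:minimal} gives $3h\geq N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
We have $u(\F_q)=3$, by Chevalley's theorem and the existence of norm forms, and $\lambda(\F_q)\leq6$ by Lemma \ref{lemma:finite} below. Theorem \ref{thm:springer} then gives $\lambda(K)=6+6=12$. \qed

\smallskip
The first part of Corollary \ref{coro:global} follows, since $\lambda(\mathbb R)=\lambda(\mathbb C)=3$. For the second part we approximate \eqref{eq:example} by a nonsingular form over the number field and use the openness in Lemma \ref{lemma:minimal}. For Corollary \ref{coro:higher}, note that $\lambda(k)\leq u(k)+3$ implies $\lambda(K)=u(K)+3$, by Theorem \ref{thm:springer} and \eqref{eq:springer}, and use induction on $r$.

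The remaining lemma is known \cite{FR, DLR}. We include a short proof, based on the counting identity of Galkin and Shinder \cite{GS}.

\begin{lemma}\label{lemma:finite}
Every cubic form in $7$ variables over $\F_q$ has a line.
\end{lemma}
\begin{proof}
Suppose that the cubic $X\subset\PP^6$ has no line. Then all its rational points are smooth, since at a singular one the forms $Q,C$ of \eqref{eq:node} would have a common zero by Chevalley's theorem. Let $N_i=\#X(\F_{q^i})$. Taking residual intersections gives a bijection between the pairs $(x,\ell)$, where $x\in X(\F_q)$ and $\ell\subset \PP^6$ is a rational line through $x$, and the subschemes of $X$ of length two defined over $\F_q$. Hence
\[ N_1\cdot\#\PP^5(\F_q)=\binom{N_1}{2}+\frac{N_2-N_1}{2}+N_1\cdot \#\PP^4(\F_q),\]
that is, $2q^5N_1=(N_1-1)^2+N_2-1$. By Ax's theorem \cite{Ax}, the number of affine zeroes over $\F_{q^i}$ is divisible by $q^{2i}$. So $N_1=1+q+aq^2$ and $N_2=1+q^2+bq^4$ with $a,b\in\mathbb Z$, and
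\[2q^3N_1=2+2aq+(a^2+b)q^2.\]
This is impossible modulo $q$ if $q$ is odd, and modulo $4$ if $q$ is even.
\end{proof}

\subsection{Proof of Theorem \ref{thm:springer}}
Write $u=u(k)$. We start with the lower bound. Let $A$ be an integral form in $u$ variables with anisotropic reduction. Then $\ord A(y)=3\ord y$, where $\ord y$ is the least valuation of a coordinate of $y$.

Let $G$ be an integral form such that $\bar G$ has no line, and consider
\[G(x)+\pi A(y_1)+\pi^2A(y_2).\]
At a zero of this form we have $\min_i(3\ord y_i+i)=\ord G(x)\geq3\ord x$, so that $\ord y_i\geq\ord x$. Hence every primitive zero has $\bar x\neq0$, and the reduction of a line would project isomorphically onto a line of $\bar G$. This shows that $\lambda(K)\geq \lambda(k)+2u$.

Next let $f$ be the form \eqref{eq:example}, which now has $3u+3$ variables. Give weight $i/3$ to the variables in the block $y_i$, and weights $1/9,\,-2/9,\,4/9$ to $x_1,x_2,x_3$. These six numbers are distinct modulo $\mathbb Z$. The valuation of the coefficient of each monomial of $f$ is at least the weight of the monomial, with equality for the three monomials in $x$. For a vector $z\neq0$ put
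\[\omega(z)=\min_a\,(\ord z_a+w_a),\]
where $w_a$ is the weight of the $a$--th variable. All the variables attaining the minimum have the same weight. If they belong to a block $y_i$, then $\pi^iA(y_i)$ has valuation $3\omega(z)$ and the other terms have larger valuation, so $f(z)\neq0$. Hence at a zero the minimum is attained by a single variable $x_i$, which we call the \emph{type} of the zero.

Suppose that $f$ has a line. It contains a zero of some type $x_i$, and also a zero with $x_i=0$, which has another type. Ordering these two zeroes suitably, we get $z,z'$ of types $x_i,x_j$ such that $x_i^2x_j$ occurs in $f$. Expand the coefficient of $s^2t$ in $f(sz+tz')$ into monomials in the coordinates of $z$ and $z'$. The term containing $x_i(z)^2x_j(z')$ has valuation $2\omega(z)+\omega(z')$, and all the others have larger valuation. So this coefficient is not zero, a contradiction. This shows that $\lambda(K)\geq 3u+3$.

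We turn to the upper bound, for which we can assume $\lambda(k)<\infty$. Let
\[N>2u+\max\{\lambda(k),u+3\},\]
and suppose that some form in $N$ variables has no line. Take $f$ as in Lemma \ref{lemma:minimal}, and put $g=\bar f$ and $Z=\Ver(g)$. Since $N\geq3u+4$, we have $h(g)\geq u+2$. We claim that
\begin{equation}\label{eq:Z}\dim Z\leq 2u.\end{equation}
Given this, Theorem \ref{thm:good} applies to the form induced by $g$ on $k^N/Z$. So $g$ has a good line, and $f$ has a line by Lemma \ref{lemma:hensel}, which is the required contradiction.

Let us prove \eqref{eq:Z}; here $L$, $Q$ and $T$ refer to $f$. If $m\in\OO^N$ reduces to a vector of $Z$, then $f(m)$, $L_m$, $Q_m$ and $T(m,\cdot,\cdot)$ are divisible by $\pi$. Therefore $f(m)$ and $L_m$ do not change modulo $\pi^2$ when we add a vector of $\pi\OO^N$ to $m$. Lift $Z$ to a direct summand $\tilde Z$ of $\OO^N$. The reduction of $\pi^{-1}f|_{\tilde Z}$ is a cubic form $g_1$ on $Z$, which does not depend on the lift.

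\emph{Step 1: $g_1$ has no smooth zero.} Suppose that $z_1$ is one, and choose $z_2\in Z$ with $(dg_1)_{z_1}(z_2)\neq0$. By Lemma \ref{lemma:smooth} the form $g$ has a smooth zero, which lifts to a zero $e\in\OO^N$ of $f$. The reduction of $L_e$ is nonzero and vanishes on $Z$, so $z_1,z_2$ have lifts $m_1,m_2\in\ker L_e$. Now Lemma \ref{lemma:levels} applies with $j=1$ and gives a line of $f$, a contradiction.

By Lemma \ref{lemma:smooth} it follows that $Z_1=\Ver(g_1)$ has codimension at most $u$ in $Z$.

\emph{Step 2: if $m$ reduces to a vector $z\in Z_1$, then $L_m\equiv0\pmod{\pi^2}$.} Let $\mu$ be the reduction of $\pi^{-1}L_m$. It is a linear form on $k^N$ which depends only on $z$. Suppose that $\mu\neq0$. Then $h(g|_{\ker\mu})\geq u+1$, so $g|_{\ker\mu}$ has a smooth zero. Lift it to a zero $e\in\OO^N$ of $f$. The reduction of $L_e$ and $\mu$ are linearly independent, so there is $e''\in\OO^N\cap\ker L_e$ with $\mu(\bar e'')\neq0$. Let $m_1\in\ker L_e$ be a lift of $z$, and put $m_2=\pi e''$. Since $\mu(\bar e)=0$, we have
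\begin{align*}
Q_e(t_1m_1+t_2m_2)&=t_1^2L_{m_1}(e)+\pi t_1t_2T(m_1,e,e'')+\pi^2t_2^2Q_e(e'')\equiv0 \pmod{\pi^2},\\
f(t_1m_1+t_2m_2)&\equiv t_1^3f(m_1)+\pi t_1^2t_2L_{m_1}(e'')\pmod{\pi^3}.
\end{align*}
The second form is divisible by $\pi^2$, because $g_1(z)=0$. After dividing by $\pi^2$ it reduces to $t_1^2(ct_1+\mu(\bar e'')t_2)$ for some $c\in k$, and this has a smooth zero. Lemma \ref{lemma:levels} with $j=2$ gives a line of $f$, a contradiction.

\emph{Step 3: $\dim Z_1\leq u$.} Lift $Z_1$ to a direct summand $\tilde Z_1$ of $\tilde Z$. The form $\pi^{-2}f|_{\tilde Z_1}$ is integral. If $\dim Z_1>u$, its reduction has a zero. By Step 2 we get a primitive vector $m$ with
\[ f(m)\equiv 0\pmod{\pi^3},\qquad L_m\equiv0\pmod{\pi^2},\qquad Q_m\equiv0\pmod\pi .\]
Then $f$ is integral in a basis of the lattice $\OO^N+\OO\pi^{-1}m$. This contradicts \eqref{eq:minimal}, with $s=0$ and $\ord(\det M)=-1$.

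This proves \eqref{eq:Z} and completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:good}}
Throughout this subsection, including its three lemmas, $g$ is a form on $V$ which satisfies the hypotheses of Theorem \ref{thm:good} and \emph{has no good line}. We write $u=u(k)$ and look for a contradiction.

The \emph{rank} of a line $\ell=\langle x,y\rangle$ of $g$ is the dimension of the span of $L_x$, $T(x,y,\cdot)$ and $L_y$. By \eqref{eq:gradient}, it is also the dimension of the space of binary quadratic forms obtained by restricting the derivatives of $g$ to $\ell$. We will use the following facts, which are proved in Lemmas \ref{lemma:split}, \ref{lemma:rank} and \ref{lemma:two} below.
\begin{enumerate}
\item[(A)] If $P$ is a singular zero, then $Q_P$ is not a product of two linear forms over $k$.
\item[(B)] If a line has rank at most $1$, then $k=\F_2$ and the line is spanned by two singular zeroes $P,P'$ with $T(P,P',\cdot)\neq0$. On the hyperplane $\ker T(P,P',\cdot)$ we have $Q_P=bc$ and $Q_{P'}=b(b+c)$ for some independent linear forms $b,c$.
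\item[(C)] If $k=\F_2$ and $P,P',P''$ are distinct singular zeroes, then $T(P,P',\cdot)=T(P,P'',\cdot)$.
\end{enumerate}

Since $n>\lambda(k)$, the form $g$ has a line. This line contains a singular zero $P$ defined over $k$. Indeed, for rank at most $1$ this follows from (B). For larger rank, the restricted derivatives have a common zero over the algebraic closure and are not all proportional, so their greatest common divisor is a linear form over $k$.

We use the notation of \eqref{eq:node} at $P$. Thus $Y\neq\emptyset$ and $\dim V'\geq u+3$. For $y\in Y$, along the line $\langle P,y\rangle$ we have
\[L_{sP+ty}=st\,dQ_y+t^2dC_y .\]
If $dQ_y=0$, this line has rank at most $1$ and $T(P,y,\cdot)=0$, which (B) excludes. Hence the subspace $R=\{y\in V'\,|\,Q(y)=0,\ dQ_y=0\}$ does not meet $Y$. So $C|_R$ is anisotropic, and $R$ has codimension at least $3$ in $V'$.

If $y\in Y$ is not regular, then $\langle P,y\rangle$ has rank $1$. By (B) we have $k=\F_2$, and there is a singular zero $P'\in y+kP$. The form $T(P,P',\cdot)$ restricts to $dQ_y$ on $V'$, so (C) implies that
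\begin{equation}\label{eq:same}
dQ_y\ \text{ is the same for all the $y\in Y$ which are not regular.}
\end{equation}

Next, $Q$ vanishes on a subspace $\Pi\subset V'$ of codimension $2$. To see this, take $y\in Y$, and use Lemma \ref{lemma:secant}(ii) if $y$ is regular, and the last part of (B) if it is not. Write $\Pi=\{l_1=l_2=0\}$ and $Q=l_1l_3+l_2l_4$. The forms $l_3,l_4$ do not both vanish on $\Pi$, since $\Pi\not\subset R$. If they are independent on $\Pi$, then $l_1,\ldots,l_4$ are independent. Otherwise a linear change of coordinates gives $Q=l_1l_3+\gamma l_2^2$ with $l_1,l_2,l_3$ independent, and $\gamma\neq0$ by (A). So $Q$ defines in $\PP(V'/R)$ a smooth quadric $S$, which is either a surface isomorphic to $\PP^1\times\PP^1$ or a conic isomorphic to $\PP^1$.

Each $y\in Y$ has an image $[y]\in S(k)$. A point of $S$ is determined by its tangent space, so by \eqref{eq:same} at most one point of $S$ is the image of an element of $Y$ which is not regular. Let $\Sigma\subset S(k)$ be the set of images of the regular elements. By Lemma \ref{lemma:secant}(i), any two distinct points of $\Sigma$ span a line contained in $S$.

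Above each rational point of the conic, and above each rational line of the surface, there is a subspace of $V'$ of codimension $2$ on which $Q$ vanishes. It has dimension at least $u+1$, so it meets $Y$. Now $\PP^1(k)$ has at least three points. If $S$ is a conic, it follows that $\Sigma$ has at least two points, which is impossible. If $S$ is a surface, it follows that $\Sigma$ meets at least two lines of each ruling. But a subset of $\PP^1\times\PP^1$ in which any two points share a coordinate lies in a single line of one of the rulings. This contradiction proves Theorem \ref{thm:good}. \qed

\smallskip
We now prove the three facts used above.

\begin{lemma}\label{lemma:split}
Statement \textup{(A)} holds.
\end{lemma}
\begin{proof}
We use the notation of \eqref{eq:node}. Here $Q\neq0$, since $g$ is nondegenerate. If $Q$ vanishes on $W\subset V'$, then $P$ is a vertex of $g|_{kP\oplus W}$, so
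\begin{equation}\label{eq:h} h(C|_W)\geq u+2-\codim_{V'} W.\end{equation}
If $Q$ is a multiple of $x_1^2$, then $C|_{\{x_1=0\}}$ has a smooth zero by \eqref{eq:h} and Lemma \ref{lemma:smooth}, and Lemma \ref{lemma:secant}(iii) gives a good line. So suppose that $Q=x_1x_2$ with $x_1,x_2$ independent, and let $W=\{x_1=x_2=0\}$. By Lemma \ref{lemma:secant}(iii), $C|_W$ has no smooth zero. By Lemma \ref{lemma:smooth} and \eqref{eq:h}, all its zeroes are vertices and $C$ is anisotropic on a subspace $E\subset W$ of dimension $u$.

We claim that $C_1=C|_{\{x_1=0\}}$ has a smooth zero with $x_2\neq0$. By \eqref{eq:h} it has a smooth zero $w$, and we can assume $w\in W$. Then $w$ is a vertex of $C|_W$, so the differential of $C_1$ at $w$ is a nonzero multiple of $x_2$. Take $e\in V'$ with $x_1(e)=0$ and $x_2(e)\neq0$. The space $E\oplus ke$ has dimension $u+1$, so it contains a zero $v$ of $C_1$, and $x_2(v)\neq0$. We can assume that $v$ is a singular zero of $C_1$.

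We have $Q_v(w)=L_w(v)\neq0$, and
\[Q_v(\varepsilon+tw)=Q_v(\varepsilon)+t\,T(v,\varepsilon,w)+t^2Q_v(w).\]
This is nonzero for some $\varepsilon\in E\setminus\{0\}$ and $t\in k$. Indeed, if $k\neq\F_2$ any $\varepsilon$ will do; if $k=\F_2$ then $\dim E=3$, and we choose $\varepsilon$ with $T(v,\varepsilon,w)=0$. Since $C(\varepsilon+tw)=C(\varepsilon)\neq0$, Lemma \ref{lemma:smooth} gives a smooth zero $\varepsilon+tw-cv$ of $C_1$ with $c\neq0$. This proves the claim.

Let $y$ be the zero given by the claim. It is regular, because $dQ_y$ vanishes on $\{x_1=0\}$ and $dC_y$ does not. By symmetry there is a regular $y'$ with $x_2(y')=0$ and $x_1(y')\neq0$. Then $dQ_y(y')=x_2(y)x_1(y')\neq0$, and Lemma \ref{lemma:secant}(i) gives a good line.
\end{proof}

\begin{lemma}\label{lemma:rank}
Statement \textup{(B)} holds.
\end{lemma}
\begin{proof}
Let $\ell$ have rank at most $1$. If the rank is $0$, put $H=V$. If it is $1$, then $L_v=\beta(v)a$ for $v\in\ell$, where $\beta\neq0$ is a quadratic form on $\ell$ and $a\neq0$ is a linear form vanishing on $\ell$; put $H=\ker a$. In both cases $g|_H$ is singular along $\ell$. Choosing a complement of $\ell$ in $H$, we can write
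\[ g(v+w)=q_v(w)+g(w),\qquad v\in\ell,\]
for $w$ in the complement, where $q_v=Q_v|_H$ depends linearly on $v$.

Suppose that $q_v=0$ for some $v\neq0$, so that $v$ is a vertex of $g|_H$. As $g$ is nondegenerate, $H$ is a hyperplane. If $v$ is singular, then $a$ divides $Q_v$, contrary to (A). If $v$ is smooth, then Lemma \ref{lemma:cone} gives a good line, because $h(g|_H)\geq u+1$ and so $g|_H$ has a smooth zero. Hence $v\mapsto q_v$ is injective.

By Lemma \ref{lemma:coprime}(i) the forms $q_v$ have a common factor. So $q_v=b\,l_v$, where $b$ and $l_v$ are linear forms over $k$ vanishing on $\ell$, and $v\mapsto l_v$ is linear and injective. By (A) the rank is not $0$.

Let $v\in\ell$ be a smooth zero, and suppose that $l_v$ is not proportional to $b$. Then $v$ is a vertex of $g|_W$, where $W=H\cap\ker l_v$. A vector $v'\in\ell\setminus kv$ is a zero of $g|_W$ but not a vertex, since $b\,l_{v'}$ does not vanish on $W$. So $g|_W$ has a smooth zero by Lemma \ref{lemma:smooth}, and Lemma \ref{lemma:cone} gives a good line.

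Therefore $l_v\in kb$ whenever $\beta(v)\neq0$, and so $\beta$ is nonzero at no more than one rational point of $\PP(\ell)$. As $\beta$ has at most two zeroes, $k=\F_2$ and $\ell$ contains exactly two singular zeroes $P,P'$. The zero $P+P'$ is smooth, so $T(P,P',\cdot)=L_{P+P'}=a$ and $l_P+l_{P'}=b$. We take $c=l_P$.
\end{proof}

\begin{lemma}\label{lemma:two}
Statement \textup{(C)} holds.
\end{lemma}
\begin{proof}
Here $k=\F_2$ and $n\geq7$. Two distinct singular zeroes span a line of $g$, of rank at most $1$ by \eqref{eq:gradient}. So by (B) the linear forms
\[a_0=T(P',P'',\cdot),\qquad a_1=T(P,P'',\cdot),\qquad a_2=T(P,P',\cdot)\]
are nonzero. In particular $P+P'$ is smooth, and $\Lambda=\langle P,P',P''\rangle$ has dimension $3$. For $x=x_0P+x_1P'+x_2P''$ we have
\[ g(x)=T(P,P',P'')\,x_0x_1x_2,\qquad L_x=x_1x_2\,a_0+x_0x_2\,a_1+x_0x_1\,a_2 .\]

Suppose first that $T(P,P',P'')=0$, so that $g$ vanishes on $\Lambda$. The line $\{x_0+x_1+x_2=0\}$ of $\Lambda$ is not good, so over the algebraic closure it contains a point $x\neq0$ with $L_x=0$. At least two coordinates of $x$ are nonzero, hence all three are, because the $a_i$ are nonzero. If $a_1\neq a_2$, then the $a_i$ span a space of dimension at least $2$. The linear relation between them is then unique up to a scalar, and is defined over $\F_2$. This forces $x_1x_2=x_0x_2=x_0x_1$, so $x_0=x_1=x_2$, which is not on the line. Hence $a_1=a_2$, as required.

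It remains to exclude $T(P,P',P'')=1$. In this case $a_0,a_1,a_2$ restrict to the coordinates $x_0,x_1,x_2$ on $\Lambda$. Let $W$ be their common kernel. On $V=\Lambda\oplus W$ we have
\[g=x_0x_1x_2+x_0q_0(w)+x_1q_1(w)+x_2q_2(w)+C(w).\]
We apply (B) to each of the three pairs of singular zeroes. The pair $P,P'$ gives $q_0=bc$ and $q_1=bd$, where $b,c$ are independent and $d=b+c$. The pair $P,P''$ gives $q_2\in\{bd,cd\}$, by unique factorization. The pair $P',P''$ gives $q_2\neq q_1$. Hence
\[g=x_0x_1x_2+x_0\,bc+x_1\,bd+x_2\,cd+C(w),\qquad b+c+d=0 .\]
Since $\dim W\geq4$, the form $C$ has a zero $w$. One of $b,c,d$ vanishes at $w$, and by symmetry we can assume that $b(w)=0$. Then $g$ vanishes on the subspace $\{x_0P+x_1P'+tw\}$.

If $c(w)=0$, then $T(P,w,\cdot)=0$, and the line $\langle P,w\rangle$ contradicts (B). So $c(w)=d(w)=1$. On our subspace the derivative $\partial g/\partial x_2$ restricts to $x_0x_1+t^2$, which is irreducible. The derivative in a direction $w'\in W$ with $b(w')=1$ and $c(w')=0$ restricts to $t(x_0+x_1+\gamma t)$ for some $\gamma\in k$. These two forms are coprime, so Lemma \ref{lemma:coprime}(ii) gives a good line, a contradiction.
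\end{proof}

\end{document}
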